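\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb L}\newcommand{\DD}{\mathbb D}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fM}{\mathfrak M}\newcommand{\fX}{\mathfrak X}\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fN}{\mathfrak N}\newcommand{\fV}{\mathfrak V}
\newcommand{\cB}{\mathcal B}\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\IC}{\mathcal{IC}}\newcommand{\ga}{\gamma}\newcommand{\la}{\lambda}
\newcommand{\Lm}{\LL^{1/2}-\LL^{-1/2}}\newcommand{\Lp}{\LL^{1/2}+\LL^{-1/2}}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
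\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\DT}{DT}\DeclareMathOperator{\EE}{E}\DeclareMathOperator{\IE}{IE}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Intersection cohomology of moduli of sheaves]{Intersection cohomology of moduli of sheaves: arbitrary polarizations and torsion canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manschot and Mozgovoy identified the intersection Poincar\'e polynomials of moduli spaces of sheaves on a surface $S$ with Donaldson--Thomas invariants, for generic polarizations $J$ with $J\cdot K_S<0$. We remove the genericity assumption. We also prove a formula for Enriques and bielliptic surfaces, again for every polarization. There the moduli stacks are singular in general, and the Donaldson--Thomas invariants need a correction coming from the canonical cover.
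\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a smooth complex projective surface with a polarization $J$, and fix a polynomial $p$. Let $\Gamma$ be the monoid formed by $0$ and the Chern characters $\ga=(r,\ga_1,\ga_2)$, $r>0$, of Gieseker semistable sheaves with reduced Hilbert polynomial $p$. We write $\fM_\ga$ for their moduli stack, $M_\ga$ for their moduli space, and $\overline M_\ga\subset M_\ga$ for the closure of the stable locus. Let $\EE$ and $\IE$ denote the Hodge--Euler polynomials of compactly supported and of intersection cohomology, and put $\LL^{1/2}=-(uv)^{1/2}$. The Donaldson--Thomas invariants $\Omega=\sum\Omega_\ga z^\ga$ are defined by
\begin{equation}\label{defOm}
\sum_{\ga\in\Gamma}\LL^{\chi(\ga,\ga)/2}\EE(\fM_\ga)z^\ga=\Exp\Big(\frac{\Omega}{\Lm}\Big).
\end{equation}
Our aim is to express the polynomials
\[I_\ga=\LL^{-\dim\overline M_\ga/2}\IE(\overline M_\ga)\]
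through invariants of stacks. Manschot and Mozgovoy \cite[Theorem 1.2]{MM} proved that $I_\ga=\Omega_\ga$ if
\begin{enumerate}
\item[(A)] $J\cdot K_S<0$, and
\item[(B)] $J$ is generic, that is, orthogonal to no numerically nontrivial divisor.
\end{enumerate}
(They state this for $M_\ga$. One has to pass to $\overline M_\ga$ for classes such as that of $\mathcal O_{\mathbb P^2}^{\oplus2}$.)

These conditions make the stacks smooth and the Euler form symmetric. The result belongs to a general theory of such stacks \cite{MR,Me,BDIKP}. For K3 and abelian surfaces, where the stacks are symplectic, the problem was solved by Davison, Hennecart and Schlegel Mejia \cite{DHS}. We treat two situations outside both theories: smooth stacks that are not symmetric, and singular stacks that are not symplectic.

Put $\kappa(\ga)=\ga_1\cdot K_S/r$, so that
\[\langle\ga,\ga'\rangle:=\chi(\ga,\ga')-\chi(\ga',\ga)=rr'(\kappa(\ga)-\kappa(\ga')),\]
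and define $z^\ga*z^{\ga'}=\LL^{\langle\ga,\ga'\rangle/2}z^{\ga+\ga'}$. Our first result removes (B).

\begin{theorem}\label{thm1}
For every polarization with $J\cdot K_S<0$,
\[\sum_{\ga\in\Gamma}\LL^{\chi(\ga,\ga)/2}\EE(\fM_\ga)z^\ga=\prod_{\kappa\in\QQ}^{*}\Exp\bigg(\frac{\sum_{\kappa(\ga)=\kappa}I_\ga z^\ga}{\Lm}\bigg),\]
where $\kappa$ decreases from left to right in the $*$-product.
\end{theorem}

Such a factorization is unique, so it determines every $I_\ga$. Under (B) there is only one factor.

Next we go beyond (A). Let $S$ be an Enriques or bielliptic surface, so that $K_S$ has finite order $n\ge2$. The canonical cover $\pi:\tilde S\to S$ is a K3 or abelian surface, with Galois group $G=\mu_n$. Let $\tilde\fM_\ga$ be the stack of $\pi^*J$-semistable sheaves $F$ with $\ch\pi_*F=\ga$. As $G$ acts on it, $\EE(\tilde\fM_\ga)$ has coefficients in the $\la$-ring of representations of $G$. Define $\tilde\Omega=\sum\tilde\Omega_\ga z^\ga$ by \eqref{defOm} applied to these stacks, with the locally constant exponent $\chi(F,F)/2$. Let $\tilde\Omega^G$ be the coefficient of the trivial representation.

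\begin{theorem}\label{thm2}
Let $S$ be an Enriques or bielliptic surface, let $J$ be generic and let $\chi(\ga,\ga)<0$. Then $\overline M_\ga=M_\ga$ and
\[\LL^{-\dim M_\ga/2}\IE(M_\ga)=\Omega_\ga+\LL^{-1}\tilde\Omega^G_\ga.\]
\end{theorem}

The second term cannot be omitted, see \S\ref{sec:enr}. To remove (B) here as well, we need a Weyl denominator built from the moduli spaces with $\chi(\ga,\ga)\ge0$. For these, $\overline M_\ga$ has dimension at most two.

Call a stable sheaf $T$ with class in $\Gamma$ \emph{rigid} if $\chi(T,T)>0$. There are none on a bielliptic surface. For an orbit $i=\{T_i,T_i\otimes K_S\}$ of rigid sheaves, which has one or two elements, put $\alpha_i=\bigoplus_{T\in i}T$. Then $(\chi(T_i,\alpha_j))$ is a generalized Cartan matrix. Its Weyl group $W$ acts on Chern characters, and so on monomials, by
\[s_i\cdot\ga=\ga+(1-\chi(T_i,\ga))\ch\alpha_i.\]
If $\chi(\ga,\ga)=0$, let $Y_\ga$ be the union of the two-dimensional components of $\overline M_\ga$. With $\ell$ running over the rays spanned by such classes, put
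\[h_\ell=\sum_{\ga\in\ell}\sum_{k\ge1}\LL^{-1}\IE(Y_\ga)z^{k\ga},\qquad
R=\sum_{w\in W}\sgn(w)\,w\cdot\Big(1+\sum_\ell\big(\Exp(-h_\ell)-1\big)\Big).\]

\begin{theorem}\label{thm3}
Let $S$ be an Enriques or bielliptic surface with any polarization. If $\ga$ is the class of a stable sheaf and $\chi(\ga,\ga)<0$, then $I_\ga$ is the coefficient of $z^\ga$ in
\[R\cdot\Big(\Omega+\LL^{-1}\tilde\Omega^G+(\Lp)\Log R\Big).\]
\end{theorem}

Together with \cite{DHS}, these theorems cover all pairs $(S,J)$ for which $J\cdot K_S<0$ or $K_S$ is numerically trivial. This includes all generic $J$ with $J\cdot K_S\le0$. We prove nothing for the remaining pairs.

As in the work of Meinhardt and Reineke \cite{MR}, the proofs combine a dimension estimate with Verdier duality. Our estimate adapts Crawley-Boevey's count by top-types \cite{CB}. For Theorem \ref{thm1} we perturb the stability in the direction of $K_S$. This is the self-stability of quiver theory \cite{MP}; perturbations in the symmetric case were used by Reineke \cite{Re}. On Enriques and bielliptic surfaces the Donaldson--Thomas invariants are not self-dual. We compute the failure of duality exactly, using cohomological integrality \cite{DM,BDIKP} for the total space of $K_S$. Rigid sheaves are handled by a sign-reversing involution, modelled on Littelmann's proof of the character formula \cite{Li} and on the crystals of Kashiwara and Saito \cite{KS}. The series $R$ is the analogue of the denominator of the Lie algebra in \cite{DHS}. For walls on Enriques surfaces see \cite{NY}, and for motivic invariants of the Enriques threefold see \cite{Ob}.

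Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} proves the three theorems on the level of Hodge modules, using a duality theorem that is established in Section \ref{sec:dual}. Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Semistable sheaves}
Let $\cB$ be the abelian category of semistable sheaves with class in $\Gamma$. Subobjects, quotients and (Jordan--H\"older) factors are taken in $\cB$. The \emph{top} of an object is its maximal polystable quotient. By the Bogomolov inequality and the Hodge index theorem, $\Gamma$ has finitely many elements of each rank. All identities can be checked in bounded rank, so we tacitly bound the rank. A real polarization can then be replaced by a nearby rational one lying on the same walls.

Write $(\ga,\ga')=-\chi(\ga,\ga')$. If $J\cdot K_S<0$, then $\Ext^2$ vanishes on $\cB$ \cite[Lemma 3.1]{MM}. If $K_S$ is torsion, possibly trivial, then $\sigma=-\otimes K_S$ preserves $\cB$ and
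\[\Ext^2(E,E')=\Hom(E',\sigma E)^*.\]
In this case Riemann--Roch gives
\begin{equation}\label{hodge}
\frac{2(\ga,\ga')}{rr'}=\frac{(\ga,\ga)}{r^2}+\frac{(\ga',\ga')}{r'^2}-\Big(\frac{\ga_1}{r}-\frac{\ga_1'}{r'}\Big)^2.
\end{equation}
For $\ga,\ga'\in\Gamma$ the last square is negative, unless the classes are proportional.

\begin{lemma}\label{stable}
Let $K_S$ be torsion and let $T,T'\in\cB$ be stable.
\begin{enumerate}
\item We have $\ext^1(T,T)\le(T,T)+2$, with equality if and only if $\sigma T\cong T$.
\item If $T$ is rigid, then $\sigma^2=\mathrm{id}$ and $\Ext^1(T,T)=\Ext^1(T,\sigma T)=0$.
\item We have $(T,T')\ge0$ unless $T,T'$ lie in one rigid orbit. If neither is rigid, equality holds only if their classes lie on one isotropic ray.
\item If $K_S$ is nontrivial and $(\ga,\ga)>0$, then $\overline M_\ga$ is empty or has pure dimension $(\ga,\ga)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
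Parts (1) and (3) follow from Serre duality and \eqref{hodge}. In (2), the Bogomolov inequality forces $S$ to be K3 or Enriques. If $\chi(T,T)=2$, use (1). If $\chi(T,T)=1$, then $S$ is Enriques and the rank is odd, so $\det\sigma T\not\cong\det T$, and (1) applies again. The two groups in (2) are dual.

In (4), the lower bound comes from deformation theory, and it is attained where $\sigma T\not\cong T$. If $\sigma T\cong T$, then $T=\pi_*F$ with $F$ stable. By \eqref{hodge} on $\tilde S$ we have $(T,T)=\sum_{g\in G}(g^*F,F)\ge n(F,F)$. So these sheaves form families of dimension at most $(F,F)+2\le(\ga,\ga)+1$.
\end{proof}

\subsection{Grothendieck groups and weights}
As in \cite[\S2]{MM}, let $\mathbf K(X)$ be obtained from the rational Grothendieck group of mixed Hodge modules on $X$ by adjoining $\LL^{1/2}$ and inverting all $\LL^m-1$. We call an element \emph{finite} if it can be written without these denominators. The direct sum map of $M=\bigsqcup M_\ga$ is a finite morphism, and convolution makes $\widehat{\mathbf K}(M)=\prod\mathbf K(M_\ga)$ a $\la$-ring. Its Adams operations satisfy $\psi_m(-\LL^{1/2})=(-\LL^{1/2})^m$. Verdier duality $\DD$ is a $\la$-ring involution. Taking the Hodge--Euler polynomial of cohomology is a $\la$-ring homomorphism to power series in $z$.

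Finite elements are graded by the weights of simple Hodge modules, with $\LL^{1/2}$ of weight $1$. Other elements are expanded in powers of $\LL^{-1}$. Weights are additive under convolution, and $\psi_m$ multiplies them by $m$. On finite elements, $\DD$ changes their sign. We write $x_{(w)}$ for the part of weight $w$, and
\[x\equiv y\quad\text{if $x-y$ has weights $\le-2$.}\]
Intersection complexes are normalized to have weight $0$, so that $\IC_X=\LL^{-\dim X/2}\QQ_X$ for smooth $X$. We put $\IC_\ga=\IC_{\overline M_\ga}$.

\subsection{The defect}
Let $\varpi:\fM\to M$ be the natural map. For a constructible set $\fZ\subset\fM_\ga$ define its class and its \emph{defect} by
\[[\fZ]=\LL^{-(\ga,\ga)/2}\varpi_!\QQ_\fZ,\qquad\delta(\fZ)=(\ga,\ga)-\dim(\fZ\times_{M_\ga}\fZ).\]
For $\fZ\subset\fM$ we take the sum, respectively the infimum, over $\ga$. The complex $\varpi_!\QQ_\fZ$ has weights $\le0$. Over a stratum of dimension $d$ with fibres of dimension $e$, it lies in perverse degrees $\le d+2e$. Hence \emph{$[\fZ]$ has weights $\le-\delta(\fZ)$}. We call $\fZ$ \emph{negligible} if $\delta(\fZ)\ge2$.

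The same argument shows that for $U$ of pure dimension $d$, the class $\LL^{-d/2}\QQ_U$ differs from $\IC_{\overline U}$ by terms of negative weight. So if $\overline M_\ga$ has pure dimension $(\ga,\ga)+1$, the stack of stable sheaves satisfies
\begin{equation}\label{st}
[\fM^s_\ga]\equiv\LL^{-1/2}\IC_\ga.
\end{equation}

\section{The main result}\label{sec:main}

Put $A=[\fM]$ and $\DT=(\Lm)\Log A$. Theorem \ref{thm1} follows by taking cohomology from the next statement, in which $*$ is convolution twisted as in the introduction.

\begin{theorem}\label{relneg}
If $J\cdot K_S<0$, then $A=\prod^*_\kappa\Exp\big(\sum_{\kappa(\ga)=\kappa}\IC_\ga/(\Lm)\big)$, with $\kappa$ decreasing.
\end{theorem}

For an Enriques or bielliptic surface, define $\tilde A$ and $\widetilde\DT$ in the same way, as $G$-equivariant classes on the moduli space $\tilde M$ of $\tilde\fM$. The map $\nu:\tilde M\to M$, $F\mapsto\pi_*F$, is affine and proper, hence finite. Put $\Theta=(\nu_*\widetilde\DT)^G$.

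Call $\la\in\Gamma$ \emph{dominant} if $(\la,T_i)\ge0$ for all rigid orbits $i$. By Lemma \ref{stable}, a sheaf without rigid factors has a dominant class. For dominant $\la$, the difference $w\cdot\la-\la$, computed in the root lattice, is a nonnegative combination of the $\alpha_i$. Its height is at least the length of $w$, and $w\cdot\la$ is dominant only for $w=1$ \cite[Chapter 3]{Kac}. We regard $w\cdot\la-\la$ as a point of $M$, and write $z^x$ for the skyscraper sheaf at $x\in M$. With $\Delta_k(E)=E^{\oplus k}$, put
\[D_\la=\sum_w\sgn(w)z^{w\cdot\la-\la},\qquad
H_\ell=\sum_{\ga\in\ell}\sum_{k\ge1}\Delta_{k*}\IC_{Y_\ga},\]
\[\cR=\sum_\la\Big(1+\sum_\ell(\Exp(-H_\ell)-1)\Big)_\la D_\la .\]
The class $\cR$ is self-dual of weight $0$, and its Hodge--Euler series is $R$. So Theorem \ref{thm3} follows from the next statement.

\begin{theorem}\label{reltor}
Let $S$ be Enriques or bielliptic. If $\ga$ is dominant and $(\ga,\ga)>0$, then
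\[\IC_\ga=\Big(\cR\cdot\big(\DT+\LL^{-1}\Theta+(\Lp)\Log\cR\big)\Big)_\ga.\]
\end{theorem}

\subsection{A dimension estimate}
In this subsection, put $\epsilon=0$ and $\sigma=\mathrm{id}$ if $J\cdot K_S<0$, and put $\epsilon=1$ if $K_S$ is torsion. Given $E\in\cB$, let $Q_1$ be its top, $Q_2$ the top of the kernel of $E\to Q_1$, and so on. Write
\[Q_k=\bigoplus_j(\sigma^kT_j)^{\oplus n_{kj}},\]
where the $T_j$ are distinct stable sheaves and each of them occurs.

\begin{lemma}\label{est}
The dimension $e$ of the stack of sheaves with given $T_j$ and $n_{kj}$ satisfies
\[(\ga,\ga)-2e\ge\sum_{k<l}\langle Q_k,Q_l\rangle+\sum_k\sum_{j\ne j'}n_{kj}n_{kj'}(T_j,T_{j'})+\sum_jb_j,\]
where $b_j=((T_j,T_j)+2)\sum_kn_{kj}^2-2\epsilon\sum_kn_{kj}n_{k+1,j}$. If each $T_j$ varies in a family of dimension $d_j$, the resulting set has defect at least the right hand side minus $\sum d_j$.
\end{lemma}

\begin{proof}
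Let $E^k$ be the $k$-th kernel. The extensions of $Q_k$ by $E^k$ form a stack of dimension $(Q_k,E^k)+\ext^2(Q_k,E^k)$. The last term equals $\epsilon\hom(E^k,\sigma Q_k)=\epsilon\hom(Q_{k+1},\sigma Q_k)$. Taking the automorphisms of the $Q_k$ into account, we get
\[e\le\sum_{k<l}(Q_k,Q_l)+\epsilon\sum_{k,j}n_{kj}n_{k+1,j}-\sum_{k,j}n_{kj}^2 .\]
Now use $(\ga,\ga)=\sum_k(Q_k,Q_k)+\sum_{k<l}\big(2(Q_k,Q_l)+\langle Q_k,Q_l\rangle\big)$. The last claim holds because a point of $M$ determines the $T_j$ up to finitely many choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relneg}]
Let $\cB_\kappa\subset\cB$ consist of $0$ and of the sheaves $E$ with $\kappa(E)=\kappa$ and $\kappa(E')\le\kappa$ for all nonzero subobjects. Since $\Ext^2$ vanishes, Harder--Narasimhan filtrations in $\cB$ give $A=\prod^*_\kappa[\cB_\kappa]$. It remains to show that
\[P_\kappa:=(\Lm)\Log[\cB_\kappa]\]
equals $\sum_{\kappa(\ga)=\kappa}\IC_\ga$.

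The objects of $\cB_\kappa$ are the twisted semistable sheaves of \cite{MW}, for the twist by a small positive multiple of $K_S$. So they have projective moduli spaces $M'_\ga$, which map to $M_\ga$. Their stack is smooth and their Euler form is symmetric. In this situation the Donaldson--Thomas class on $M'_\ga$ is the intersection complex of the closure of the twisted stable locus, by \cite{Me} or \cite[\S1.2]{BDIKP}. The class $P_\kappa$ is the sum of their direct images, so it is finite and self-dual.

Apply Lemma \ref{est} to $E\in\cB_\kappa$. Let $r_k$ be the rank of $Q_k$ and put $s_k=\sum_{l\le k}r_l(\kappa(Q_l)-\kappa)$. Then $s_k\ge0$, with equality for the last index. Hence
\[\sum_{k<l}\langle Q_k,Q_l\rangle=\sum_kr_k(s_{k-1}+s_k)\ge0.\]
For $j\neq j'$ we have $(T_j,T_{j'})=\ext^1(T_j,T_{j'})\ge0$. Finally $d_j=(T_j,T_j)+1\ge0$, so $b_j-d_j\ge\sum_kn_{kj}^2$. Thus the objects of $\cB_\kappa$ that have length at least two in $\cB$ form a negligible set. By \eqref{st},
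\[\Log[\cB_\kappa]\equiv[\cB_\kappa]-1\equiv\LL^{-1/2}\sum_{\kappa(\ga)=\kappa}\IC_\ga .\]
So $P_\kappa-\sum\IC_\ga$ has negative weights. Being finite and self-dual, it vanishes.
\end{proof}

\subsection{Gluing}\label{sec:glue}
From now on $K_S$ is torsion. In this subsection it may be trivial. Let $I$ be a $\sigma$-invariant constructible set of stable sheaves, let $\cB_I$ be the category of objects with all factors in $I$, and put $A_I=[\cB_I]$.

Every $E$ has a maximal quotient $Q\in\cB_I$. It is characterized by the property that the kernel $E'$ has no nonzero map to $\cB_I$. Serre duality then gives $\Ext^2(Q,E')=0$, so the stack $\Ext^1(Q,E')/\Hom(Q,E')$ has the constant dimension $(Q,E')$. Therefore, if $Q$ and $E'$ run over sets $\fZ$ and $\fZ'$, the sheaves $E$ form a set of class $[\fZ][\fZ']$ and defect $\delta(\fZ)+\delta(\fZ')$. A constructible subset that is nowhere dense in every $\Ext^1(Q,E')$ has defect larger by at least $2$. The same statements hold for the maximal subobject in $\cB_I$. We refer to all this as \emph{gluing}.

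Let $\star$ be the set of all non-rigid stable sheaves. In $\cB_\star$ all terms of Lemma \ref{est} are nonnegative. Extending $n_{kj}$ by zero to all $k\in\mathbb Z$, we have
\begin{equation}\label{bj}
b_j=(T_j,T_j)\sum_kn_{kj}^2+\sum_{k\in\mathbb Z}(n_{kj}-n_{k+1,j})^2\ge(T_j,T_j)+2.
\end{equation}
For a rigid orbit $i$, the category $\cB_i$ is semisimple. Its object $U=\bigoplus_{T\in i}T^{\oplus m_T}$ satisfies
\begin{equation}\label{block}
\delta(U)=(m_T-m_{\sigma T})^2,\qquad[U]\equiv\LL^{-\delta(U)/2}z^U.
\end{equation}

Fix a periodic sequence $i_1,i_2,\dots$ whose terms are $\star$ and the rigid orbits, each of which occurs. Put $E_0=E$, let $E_l$ be the kernel of the maximal quotient of $E_{l-1}$ in $\cB_{i_l}$, and put $C_l=E/E_l$. Then $E_l=0$ for large $l$. A surjection $E\to\bar E$ maps $E_l$ onto $\bar E_l$. We call $l$ an \emph{$i$-step} if $i_l=i$.

\begin{lemma}\label{nonneg}
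We have $\delta(\fM)\ge0$. The sheaves $E$ whose maximal subobject $Q\in\cB_\star$ shares a $\sigma$-orbit of factors with $E/Q$ form a negligible set.
\end{lemma}

\begin{proof}
For $x\in M_\ga$, let $d(x)$ be the sum of $(T,T)+2$ over the $\sigma$-orbits of non-rigid stable summands of $x$. We claim that
\[2\dim\varpi^{-1}(x)\le(\ga,\ga)-d(x).\]
This holds in $\cB_\star$ by \eqref{bj} and in $\cB_i$ by \eqref{block}. As $d$ is subadditive, it follows in general by gluing along the filtration $(E_l)$. By Lemma \ref{stable}, the points with $d(x)=d$ form a set of dimension at most $d$. This proves the first assertion. For the second, apply the claim to the points $x,x'$ defined by $Q$ and $E/Q$, and note that $d(x\oplus x')\le d(x)+d(x')-2$.
\end{proof}

In particular, all classes $[\fZ]$ have weights $\le0$. Moreover, up to negligible sets, \emph{every extension that occurs in gluing may be assumed general}.

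\subsection{Sheaves without rigid factors}
From now on $K_S$ is nontrivial. Put $B=A_\star^{-1}$.

\begin{proposition}\label{star}
We have $B_{(0)}=1+\sum_\ell(\Exp(-H_\ell)-1)$. If $(\ga,\ga)>0$, then $B_\ga\equiv-\LL^{-1/2}\IC_\ga$.
\end{proposition}

\begin{proof}
Divide $\star$ into parts $I$: one for each isotropic ray $\ell$, and one, denoted $+$, for all $T$ with $(T,T)>0$. By gluing, the objects of $\cB_\star$ that have a quotient in $I$ have class $A_\star(1-A_I^{-1})$. Sheaves $T,T'$ from different parts satisfy $(T,T')>0$. So by Lemma \ref{est}, the objects with quotients in two different parts are negligible. Hence $A_\star-1\equiv\sum_IA_\star(1-A_I^{-1})$, that is,
\[B\equiv1+\sum_I(A_I^{-1}-1).\]

In $\cB_+$ we have $d_j=(T_j,T_j)+1$ by Lemma \ref{stable}(4), so \eqref{bj} gives
\begin{equation}\label{plus}
b_j-d_j\ge\sum_kn_{kj}^2 .
\end{equation}
Thus the strictly semistable objects of $\cB_+$ are negligible, and $A_+^{-1}\equiv1-\LL^{-1/2}\sum_{(\ga,\ga)>0}\IC_\ga$ by \eqref{st}.

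It remains to show that $(A_\ell)_{(0)}=\Exp(H_\ell)$. By \eqref{bj}, only sheaves whose factors all lie on the surfaces $Y_\ga$ contribute in weight $0$. Such a factor $T$ is a smooth point of $M_\ga$ and satisfies $\sigma T\cong T$. There are no extensions between two distinct ones. A local universal family defines an exact functor from finite length $\CC[[x,y]]$-modules to $\cB$, which sends $\CC$ to $T$. It is bijective on $\Ext^1(\CC,\CC)$. It is also bijective on $\Ext^2(\CC,\CC)$, since by Serre duality source and target are lines spanned by products. So it is an equivalence onto the extension closure of $T$.

The stack of $\CC[[x,y]]$-modules of a given positive length is irreducible of dimension $-1$ \cite{Ba}. Hence the fibres of $\varpi$ over a $2m$-dimensional stratum $\{\bigoplus_{j=1}^mT_j^{\oplus k_j}\}$ are irreducible of dimension $-m$. In weight $0$, this stratum contributes the intersection complex of its closure. The closure is a finite birational image of a product of symmetric powers of the $Y_\ga$. Summing over the strata gives $\Exp(H_\ell)$.
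\end{proof}

\subsection{Rigid factors}
For rigid $T$ put $\phi_T(C)=\hom(T,C)+(C,T)$.

\begin{lemma}\label{balance}
Let $T\in i$ be rigid and let $l$ be an $i$-step. Outside a negligible set of sheaves $E$, we have $|\phi_T(C_l)-\phi_{\sigma T}(C_l)|\le1$.
\end{lemma}

\begin{proof}
For $k\le l$ put $h_T(k)=\hom(T,E_k/E_l)$. If $k$ is not an $i$-step, then $h_T(k-1)=h_T(k)$. Let $k$ be an $i$-step, with $E_{k-1}/E_k=\bigoplus T^{\oplus a_T}$. Since $\Ext^2(T,E_l)=0$, the map $\Ext^1(T,E_k)\to\Ext^1(T,E_k/E_l)$ is surjective. Its target has dimension $(E_k/E_l,T)+h_T(k)$. So for a general extension
\[h_T(k-1)=\max\{h_T(k),\,a_T-(E_k/E_l,T)\}.\]
By \eqref{block} and gluing, we may assume $|a_T-a_{\sigma T}|\le1$. Descending induction gives $|h_T(0)-h_{\sigma T}(0)|\le1$.
\end{proof}

Put $\varepsilon_i(E)=\min_{T\in i}\hom(T,E)$. For dominant $\la$, let $\fV_\la$ be the set of sheaves with $\varepsilon_i(E)\le(\la,T_i)$ for all $i$.

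\begin{proposition}\label{invol}
For dominant $\la$ we have $D_\la A\equiv[\fV_\la]$. If $\ga$ is also dominant and $\fN\subset\fM$ is defined by a constructible condition on the top, then $(D_\la[\fN])_{\ga-\la}\equiv[\fN\cap\fV_\la]_{\ga-\la}$.
\end{proposition}

\begin{proof}
Fix any $\ga$. The class $(D_\la A)_{\ga-\la}$ is a signed sum over the pairs $(w,E)$ with $w\cdot\la+\ch E=\ga$. For a rigid orbit $i$, call an $i$-step $l$ \emph{bad} for $E$ if
\[\phi_T(C_l)>(\ga,T)\quad\text{for all }T\in i.\]
This depends only on $C_l$. We will show that the pairs with a bad step cancel.

\emph{Step 1: a description of the bad $i$-steps.} Let $U=\bigoplus T^{\oplus m_T}$ be the maximal subobject of $E$ in $\cB_i$. Put $\bar E=E/U$, $\bar C_l=\bar E/\bar E_l$ and
\[c=(\bar E,T_i)-(\ga,T_i)-1.\]
For an $i$-step $l$ and $T\in i$, let $\rho_{T,l}$ be the rank of $\Ext^1(\bar E,T)\to\Ext^1(\bar E_l,T)$. The target has dimension $(\bar E_l,T)$. The cokernel is $\Ext^2(\bar C_l,T)$, because $\Ext^2(\bar E,T)=0$. Hence
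\[\rho_{T,l}=(\bar E,T)-\phi_{\sigma T}(\bar C_l).\]
The kernel of $C_l\to\bar C_l$ is the maximal quotient in $\cB_i$ of the preimage of $\bar E_l$ in $E$. So it equals $\bigoplus T^{\oplus x_T}$, where $x_T$ is the dimension of the kernel of $\Hom(U,T)\to\Ext^1(\bar E_l,T)$. We may assume that $E$ is a general extension of $\bar E$ by $U$, and then
\begin{equation}\label{xT}
x_T=\max\{0,m_T-\rho_{T,l}\}.
\end{equation}
Since $\Ext^1$ vanishes on $\cB_i$, we have $\phi_{\sigma T}(C_l)=\phi_{\sigma T}(\bar C_l)-x_T$. Therefore
\[\phi_{\sigma T}(C_l)-(\ga,T)=c+1-\max\{m_T,\rho_{T,l}\}.\]
So $l$ is bad if and only if $m_T\le c$ and $\rho_{T,l}\le c$ for all $T\in i$.

\emph{Step 2: pairs without bad steps.} By Step 1, if some $i$-step is bad, then so are all large ones. For large $l$ we have $C_l=E$, and badness means $\varepsilon_i(E)>(w\cdot\la,T_i)$. If this fails for all $i$, then $w\cdot\la$ is dominant, so $w=1$. Thus the pairs without bad steps contribute $[\fV_\la]_{\ga-\la}$.

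\emph{Step 3: cancellation.} Fix an $i$-step $l$. We claim that, outside a negligible set, $l$ is the first bad step for $E$ if and only if it is the first bad step for $\bar E$ and all $m_T\le c$.

Either condition implies that all $m_T\le c$, and that $l$ is the first $i$-step with all $\rho_{T,l}\le c$. At an earlier $i$-step $k$, some $\rho_{T,k}$ exceeds $c$. By Lemma \ref{balance} applied to $\bar E$, all of them are then at least $c$. The kernel of $C_k\to\bar C_k$ changes only at $i$-steps, so \eqref{xT} gives $C_k=\bar C_k$ for all $k<l$. This proves the claim.

By gluing, the contribution of the pairs with first bad step $l$ is a sum over the classes of $\bar E$ of multiples of
\[\sum\sgn(w)\,z^{w\cdot\la-\la}[U].\]
The sum runs over all $w$ and $0\le m_T\le c$ with $w\cdot\la+\ch U+\ch\bar E=\ga$. This equation implies
\[1+(w\cdot\la,T)=m_T+m_{\sigma T}-c.\]
Hence the involution $(w,m_T)\mapsto(s_iw,c-m_{\sigma T})$ preserves the point $(w\cdot\la-\la)\oplus U$ of $M$. It also preserves $\delta(U)$, and it changes the sign. By \eqref{block}, the sum is $\equiv0$. This proves the first assertion.

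If $\ga$ is dominant, then $m_T\le c<(\bar E,T)\le\ext^1(\bar E,T)$ in Step 3. So a general extension $E$ has the same top as $\bar E$, and the cancellation takes place within $\fN$.
\end{proof}

\begin{proposition}\label{inverse}
We have $(A^{-1})_{(0)}=\cR$, and $(A^{-1})_\ga\equiv B_\ga$ for dominant $\ga$.
\end{proposition}

\begin{proof}
Put $\hat B=\sum_\la B_\la D_\la$. Then $\hat B_{(0)}=\cR$ by Proposition \ref{star}, and $\hat B_\ga=B_\ga$ for dominant $\ga$. Let $\fN$ be the set of nonzero sheaves that have no quotient in $\star$ and no quotient $\alpha_i$. Define $\fN'$ in the same way with subobjects. By \eqref{block} and gluing, both sets have defect at least $1$. We will show that
\begin{equation}\label{two}
\hat BA\equiv1+[\fN],\qquad(\hat B[\fN])_\ga\equiv0\ \text{ for dominant }\ga.
\end{equation}
The first relation gives $A^{-1}\equiv\hat B(1-[\fN])$, so \eqref{two} implies the proposition.

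Let $Q$ be the maximal subobject of $E$ in $\cB_\star$, and put $E'=E/Q$. By Lemma \ref{nonneg}, we may assume that $\Hom$ and $\Ext^2$ vanish between subquotients of $Q$ and subquotients of $E'$. Then $\Ext^1(E',Q)$ surjects onto the corresponding group for any subobject of $E'$ and any quotient of $Q$. So a general extension satisfies
\begin{align}
\hom(T,E)&=\max\{0,\hom(T,E')-(Q,T)\}&&\text{for rigid }T,\label{soc}\\
\hom(E,T)&=\max\{0,\hom(Q,T)-(E',T)\}&&\text{for stable quotients $T$ of }Q.\label{top}
\end{align}
Let $\fV'_\la\subset\fV_\la$ consist of the sheaves with no subobject in $\star$. By \eqref{soc}, we have $E\in\fV_\la$ if and only if $E'\in\fV'_{\la+\ch Q}$. Proposition \ref{invol} now gives
\[\hat BA\equiv\sum_{\la,\mu}B_\la(A_\star)_\mu[\fV'_{\la+\mu}]=[\fV'_0]=1+[\fN'].\]
The proof of this relation remains valid with all arrows reversed. That gives the first relation in \eqref{two}.

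For the second, we may assume that $\hom(Q,T)\le1$ for all stable $T$, since $n_{1j}\ge2$ forces $b_j-d_j\ge4$ in \eqref{bj}. For $\beta=\ch E'$, let $I(\beta)$ be the set of $T\in\star$ with $(\beta,T)=0$. By \eqref{top}, we have $E\in\fN$ if and only if $E'\in\fN$ and $Q$ has no quotient in $I(\beta)$. These $Q$ have class $A_\star A_{I(\beta)}^{-1}$. So for dominant $\ga$, Proposition \ref{invol} gives
\[(\hat B[\fN])_\ga\equiv\sum_{\beta+\mu=\ga}(A_{I(\beta)}^{-1})_\mu\,[\fN\cap\fV'_\mu]_\beta .\]
By Lemma \ref{stable}(3), every factor of $E'$ is orthogonal to $I(\beta)$, and hence to any $\mu$ that contributes. So the sheaves $E'$ counted here lie in $\fN\cap\fN'$.

Choose $i$ such that the maximal subobject $U\in\cB_i$ of $E'$ is nonzero. Then $\delta(U)\ge1$, and $E'/U$ is zero or lies in $\fN$. The second case is negligible by gluing. In the first case $(\ga,T_i)=(U,T_i)<0$, which contradicts dominance.
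\end{proof}

\begin{proof}[Proof of Theorem \ref{reltor}]
By Lemma \ref{nonneg} for $S$ and for $\tilde S$, the classes $\DT$ and $\Theta$ have weights $\le1$. Therefore
\[A^{-1}\equiv\Exp(-\LL^{-1/2}\DT_{(1)})\,(1-\LL^{-1/2}\DT_{(0)}).\]
Comparing with Propositions \ref{star} and \ref{inverse}, we get
\[\DT_{(1)}=-\LL^{1/2}\Log\cR,\qquad(\cR\cdot\DT_{(0)})_\ga=\IC_\ga.\]
By Theorem \ref{duality} below, $\DT+\LL^{-1}\Theta$ is finite and self-dual. It agrees with $\DT$ in weights $\ge0$. Hence it equals $\DT_{(0)}-(\Lp)\Log\cR$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
All classes in $\Gamma$ are proportional to $\ga$, so $\cB=\cB_+$ and $\cR=1$. By Theorem \ref{reltor}, it remains to prove that the stable locus is dense. Consider a strictly semistable stratum of Lemma \ref{est} with $m$ sheaves $T_j$, and put $d=\sum d_j$. By \eqref{plus} we have $2e+d\le(\ga,\ga)-m$. Also $d=m+\sum(T_j,T_j)<m+(\ga,\ga)$. So the stratum has dimension at most $e+d<(\ga,\ga)$, whereas every component of $\fM_\ga$ has dimension at least $(\ga,\ga)$.
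\end{proof}

\section{Duality for DT invariants}\label{sec:dual}

This section does not use the results of Section \ref{sec:main}.

\begin{theorem}\label{duality}
For every polarization on an Enriques or bielliptic surface, the class $\DT+\LL^{-1}\Theta$ is finite and self-dual.
\end{theorem}

\subsection{The local surface}
Let $X$ be the total space of $K_S$. Let $\fX$ be the stack of pairs $(E,\theta:E\to\sigma E)$ with $E\in\cB$. These form the abelian category of compactly supported semistable sheaves on $X$ with reduced Hilbert polynomial $p$. Let $\varpi:\fX\to N$ be the moduli space. We write $\tau$ for the maps $\fX\to\fM$ and $N\to M$ that forget $\theta$, and we identify $M$ with $\{\theta=0\}\subset N$.

The stack $\fX$ underlies the $(-1)$-shifted cotangent stack of the derived enhancement of $\fM$. It has the standard orientation $\det\RHom(E,E)$, and the Euler form of $X$ vanishes on it. We use the following known results. They concern monodromic mixed Hodge modules, whose Grothendieck groups contain those of Section \ref{sec:prelim}.

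\begin{enumerate}
\item[(a)] The symplectic form and the orientation define a self-dual module $\varphi$ on $\fX$, compatibly with \'etale maps. Changing the orientation by a $\mu_2$-torsor tensors $\varphi$ with the corresponding local system \cite{BBBJ}.
\item[(b)] \emph{Dimensional reduction.} The module $\varphi$ is locally constant along the orbits of the scaling of $\theta$, and $\tau_!\varphi\cong\LL^{\chi(\ga,\ga)/2}\QQ_{\fM_\ga}$. The analogue holds for any quasi-smooth stack in place of $\fM$ \cite{Ki,BDIKP}.
\item[(c)] \emph{The integral identity.} Let $\mathrm{gr}$ and $\mathrm{ev}$ be the maps from the stack of short exact sequences to $\fX\times\fX$ and to $\fX$. Then $\mathrm{gr}_!\mathrm{ev}^*\varphi\cong\varphi\boxtimes\varphi$ \cite{KPS,De}.
\item[(d)] \emph{Integrality.} There are monodromic mixed Hodge modules $\cP_\ga$ on $N_\ga$, $\ga\ne0$, such that $\cP=\bigoplus\cP_\ga$ satisfies
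\[\varpi_*\varphi\cong\operatorname{Sym}\big(\cP\otimes\LL^{1/2}\otimes H^*(B\Gm)\big)\]
\cite[Lemma 10.2.9 and Theorem 10.2.11]{BDIKP}.
\end{enumerate}
Dualizing (d) and then applying (b), we get
\begin{equation}\label{PD}
\varpi_!\varphi=\Exp\Big(\frac{\DD\cP}{\Lm}\Big),\qquad\DT=\tau_!\DD\cP .
\end{equation}
In particular $\DT$ is finite. Fix an isomorphism $K_S^n\cong\mathcal O_S$, so that $\theta^n$ is an endomorphism of $E$. The first half of the next lemma is a version of Davison's support lemma \cite{Da}.

\begin{lemma}\label{support}
The module $\cP$ is supported on the polystable pairs for which $\theta^n$ is a scalar. Its class is self-dual.
\end{lemma}

\begin{proof}
Suppose that $x=x_1\oplus x_2$, where the $x_j$ are nonzero and $\theta^n$ has disjoint spectra on them. Their supports in $X$ are disjoint. So direct sum identifies $\fX\times\fX\to N\times N$ near $(x_1,x_2)$ with $\fX\to N$ near $x$, \'etale locally. By (c), it identifies $\varphi\boxtimes\varphi$ with $\varphi$. By (d), for $\ga\neq0$ the complex $\varpi_*\varphi$ starts in perverse degree $1$, with $\cP\otimes\LL^{1/2}$. Near $x$ it therefore starts in degree at least $2$, and $\cP$ vanishes there.

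For duality we use framings, as in \cite[\S3.2]{MM}. Choose a line bundle $L$ so ample that $E\otimes L$ has no higher cohomology and has $f(\ga)>0$ independent sections, for all nonzero $E$ of bounded rank. Triples $(E,\theta,s)$ with $s\in H^0(E\otimes L)$ form a vector bundle over $\fX_\ga$. Those for which $s$ comes from no proper subobject of $(E,\theta)$ form an open substack. It is a moduli scheme of stable pairs, and is projective over $N_\ga$ (apply \cite{LP} to a compactification of $X$). The pullback of $\LL^{-f(\ga)/2}\varphi$ to this scheme is self-dual, and so is its direct image $F_\ga$ on $N_\ga$.

Stratify the vector bundle by the class of the subobject generated by $s$. Base change and (c) give
\[\sum_\ga\LL^{f(\ga)}(\varpi_!\varphi)_\ga=\Big(\sum_\ga\LL^{f(\ga)/2}F_\ga\Big)\cdot\varpi_!\varphi .\]
Insert \eqref{PD} and rescale the part of degree $\ga$ by $(-\LL^{1/2})^{-f(\ga)}$. The result is
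\[\sum_\ga(-1)^{f(\ga)}F_\ga=\Exp\Big(\sum_\ga(-1)^{f(\ga)}\frac{\LL^{f(\ga)/2}-\LL^{-f(\ga)/2}}{\Lm}\,\DD\cP_\ga\Big).\]
The left hand side is self-dual, hence so is every $\cP_\ga$.
\end{proof}

\subsection{Comparison with the canonical cover}
Let $t:X\to\mathbb A^1$ be the $n$-th power map, so that $\tilde S=t^{-1}(1)$. The map
\[q:\tilde S\times\mathbb A^1\to X,\qquad(\xi,a)\mapsto a\xi,\]
is an \'etale $G$-cover, and its source is the total space of $K_{\tilde S}$. We mark the objects attached to $\tilde S$ by a tilde. Consider the $G$-invariant map
\[\bar\jmath:\tilde M\times\mathbb A^1\to N,\qquad(F,a)\mapsto q_*(F,a\cdot\mathrm{id}).\]
For $\ga\ne0$ it is finite, since its composition with $(\tau,\tr\theta^n)$ is. Its restriction $\jmath$ to $\tilde M\times\Gm$ identifies the free quotient by $G$ with the locus $N^\circ$ where $\theta^n$ is a nonzero scalar. Write $\mathrm{pr}$ for the projections to $\tilde M$.

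Consider the open set of sheaves on $\tilde S\times\mathbb A^1$ whose $G$-translates have pairwise disjoint supports. There $q_*$ preserves all $\Ext$ groups, polystability and the Liouville form. So it is \'etale and symplectic. By Luna's fundamental lemma, it is the base change of an \'etale map of moduli spaces. By (a), it pulls $\varphi$ back to $\tilde\varphi\otimes\mathcal L$, where the equivariant $\mu_2$-torsor $\mathcal L$ compares the two standard orientations. As stabilizers are connected, $\mathcal L$ descends to the moduli space, and so defines a torsor on $N^\circ$.

\begin{lemma}\label{orient}
The torsor $\mathcal L$ is trivial at the generic point of every subvariety of $N^\circ$.
\end{lemma}

\begin{proof}
Let $k$ be the function field of the subvariety. We may replace $k$ by any extension in which it is algebraically closed. So we may assume that the point is given by a sheaf $F$ on $Z=t^{-1}(c)\subset X_k$, for some $c\in k^*$. Let $(E,\theta)$ be the corresponding pair. Then
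\[\RHom(E,E)=\RHom(F,F)\oplus\mathcal Q,\qquad\mathcal Q=\bigoplus_{g\ne1}\RHom(g^*F,F).\]
The tangent complex of $\fX$ is the cone of $\operatorname{ad}\theta:\RHom(E,E)\to\RHom(E,E)^\vee[-2]$. This map vanishes on the first summand and is an isomorphism on $\mathcal Q$. Thus $\mathcal L$ is the torsor of square roots of its determinant on $\mathcal Q$.

Complex constants are squares in $k$, and $H^0(\mathcal Q)$ and $H^2(\mathcal Q)$ together contribute a square. So the class of $\mathcal L$ in $k^*/k^{*2}$ is the discriminant of the induced symmetric form on $H^1(\mathcal Q)$. The summands for $g$ and $g^{-1}$ form a hyperbolic space if $g\neq g^{-1}$. We may therefore assume that $n$ is even. Let $\iota\in G$ be the involution and $\omega$ the tautological $2$-form on $Z$, so that $\iota^*\omega=-\omega$. We must show that the discriminant $d(F)\in k^*/k^{*2}$ of the form
\[\int_Z\omega\,\tr(a\circ\iota^*b)\quad\text{on }\Ext^1(\iota^*F,F)\]
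is trivial. We prove this for all coherent sheaves $F$ on $Z$.

The function $d$ is multiplicative in direct sums, since the cross terms are hyperbolic. In families it is given by a $\mu_2$-torsor, and such torsors on $\mathbb A^1_k$ are constant. So $d$ is a homomorphism on $K_0(Z)$. It is trivial on a sheaf whose support is disjoint from its image under $\iota$. It is also trivial on an $\iota$-equivariant sheaf, because both eigenspaces of $\iota$ in $\Ext^1(F,F)$ are then isotropic. This applies to $\mathcal O_Z$ and to all closed points. Hence $d$ factors through $\det:K_0(Z)\to\Pic Z$.

Next, $d$ is trivial on $\Pic^0Z$. This needs proof only if $\tilde S$ is abelian. The stack of pairs $(c,L)$ with $L\in\Pic^0(t^{-1}(c))$ is smooth and connected. The torsor is trivial on the dense open set $\{\iota^*L\not\cong L\}$, where the complex is acyclic, so it is trivial everywhere. Thus $d(L)$ depends only on the class of $L$ in $\NS(\tilde S)^H$, where $H\subset G$ is the Galois group of $k(c^{1/n})/k$.

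Suppose that $H$ is trivial, so $c=a^n$ and $Z\cong\tilde S_k$. We may take $L$ defined over $\CC$. Then the form is $a^{\pm1}$ times a form over $\CC$, so $d(L)=a^{\chi(\iota^*L,L)}$. If $L'$ is the direct image of $L$ on $\tilde S/\iota$, the exponent equals $\chi(L',L')-\chi(L,L)$. Both terms are even by Riemann--Roch.

Suppose that $H$ is nontrivial. If $S$ is Enriques, every invariant line bundle descends to $S$, so it is equivariant and we are done. If $S$ is bielliptic, we use the Bagnera--de Franchis classification. Since $n$ is even, $\tilde S$ is the quotient of a product of two elliptic curves by a group of order $m\le2$, acting by faithful translations on both factors. The group $H$ acts by translations on one factor and with nontrivial linear part on the other. So $\NS(\tilde S)^H_\QQ$ is spanned by the classes of the fibres of the two elliptic fibrations. These classes are primitive and isotropic, with product $m$. As the lattice is even, they generate $\NS(\tilde S)^H$. After adjoining to $k$ generic points of the bases of the two fibrations of $Z$, they are represented by fibres $V$. Each $V$ equals $\iota V$ or is disjoint from it, so $d(\mathcal O_V)=1$.
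\end{proof}

\begin{proposition}\label{compare}
As $G$-equivariant classes on $\tilde M\times\Gm$, we have $\jmath^*\cP=\mathrm{pr}^*\DD\widetilde\DT$.
\end{proposition}

\begin{proof}
Let $\tilde\jmath:\tilde M\times\Gm\to\tilde N$ be the map $(F,a)\mapsto(F,a\cdot\mathrm{id})$. By Lemma \ref{orient}, $\mathcal L$ is trivial on the strata of a stratification of $N^\circ$. So tensoring with it does not change classes, and $\jmath^*\varpi_*\varphi=\tilde\jmath^*\tilde\varpi_*\tilde\varphi$ as equivariant classes.

Adjunction gives an equivariant morphism
\[\mathrm{pr}^*\tilde\tau_*\tilde\varpi_*\tilde\varphi\to\tilde\jmath^*\tilde\varpi_*\tilde\varphi.\]
Translations of $\mathbb A^1$ preserve the symplectic form and the orientation of $\tilde\fX$. Hence, for each $a$, the module $\tilde\varphi$ is locally constant along the orbits of $\theta\mapsto a+s(\theta-a)$, $s\in\CC^*$. This action contracts $\tilde N$ onto $\tilde M\times\{a\}$. By the contraction lemma, our morphism is an isomorphism over every $a$. By (b) for the stack $[\tilde\fM/G]$, its source has class $\mathrm{pr}^*\DD\tilde A$. Thus
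\[\jmath^*\varpi_*\varphi=\mathrm{pr}^*\DD\tilde A.\]

Direct sum decompositions of $\jmath(F,a)$ correspond bijectively to those of $F$. By base change, $\jmath^*$ and $\mathrm{pr}^*$ are therefore symmetric monoidal functors, for the convolution on $\tilde M\times\Gm$ relative to $\Gm$. So they commute with $\Log$. Applying $\Log$ to the last equation and using (d) proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
By Proposition \ref{compare}, $\widetilde\DT$ is finite, and so is $\Theta$. By Lemma \ref{support}, $\cP$ is a self-dual class supported on $N^\circ\sqcup M$. Hence $\jmath^*\cP$ is self-dual. Since $\DD\,\mathrm{pr}^*=\LL^{-1}\mathrm{pr}^*\DD$, this means that
\[\DD\widetilde\DT=\LL^{-1}\widetilde\DT,\qquad\text{and so}\qquad\DD\Theta=\LL^{-1}\Theta .\]
It follows that the class $\cP'=(\bar\jmath_*\mathrm{pr}^*\LL^{-1}\widetilde\DT)^G$ on $N$ is self-dual. By Proposition \ref{compare}, it agrees with $\cP$ outside $M$. So $\cP-\cP'$ is a self-dual class on $M$, where $\tau$ is the identity. By \eqref{PD} it equals
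\[\tau_!(\cP-\cP')=\DT-\Theta.\]
Adding the self-dual class $(1+\LL^{-1})\Theta$ gives the theorem.
\end{proof}

\section{Explicit results}\label{sec:ex}

\subsection{A wall on the quadric}
Let $S=\mathbb P^1\times\mathbb P^1$, $J=\mathcal O(1,2)$ and $\ga=(2,0,-6)$, so that $\dim M_\ga=21$. The strictly polystable sheaves are $L\oplus L'$, where $L=\mathcal O(1,-2)$ and $L'=L^{-1}\otimes\mathcal I_Z$ with $Z\in S^{[2]}$. We have $\ext^1(L,L')=7$ and $\ext^1(L',L)=11$, so the Euler form is not symmetric.

By the proof of Theorem \ref{relneg}, $I_\ga$ is the Donaldson--Thomas invariant of the $K_S$-twisted stability. No wall for $\ga$ lies strictly between $-K_S$ and $J$. In passing from $-K_S$ to the twisted stability, the only contribution to wall-crossing replaces $\mathbb P\Ext^1(L',L)$ by $\mathbb P\Ext^1(L,L')$. Hence
\[\IE(M_\ga)=\LL^{21/2}\,\Omega_\ga(-K_S)-(\LL^7+\LL^8+\LL^9+\LL^{10})\EE(S^{[2]}).\]
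The even Betti numbers of $S^{[2]}$ are $1,3,6,3,1$. With the value of $\Omega_\ga(-K_S)$ from \cite[\S5.2]{MM}, the intersection Betti numbers $b_0,b_2,\dots,b_{20}$ of $M_\ga$ are
\[1,\ 3,\ 10,\ 26,\ 65,\ 144,\ 301,\ 558,\ 923,\ 1306,\ 1547.\]

\subsection{Enriques and bielliptic surfaces}\label{sec:enr}
Let $J$ be generic and $\chi(\ga,\ga)<0$. If $n$ does not divide the rank, then $\tilde\fM_\ga$ is empty. So the identity $I_\ga=\Omega_\ga$ of \cite{MM} holds unchanged. This covers every odd rank on an Enriques surface, whatever the divisibility of $\ga$.

Now let $S$ be an Enriques surface whose cover has Picard number $10$, and let $\ga=(2,0,-c)$ with $c\ge2$. Then $\dim M_\ga=4c-3$ and $\tilde M_\ga=\tilde S^{[c]}$, so that
\[\tilde\Omega^G_\ga=\LL^{1/2-c}\EE(\tilde S^{[c]}/G)\ne0.\]
For odd $c$, Theorem \ref{thm2} reads
\[\IE(M_\ga)=\EE(M_\ga)+\LL^{c-2}\EE(\tilde S^{[c]}/G).\]
For even $c$, put $x=2\EE(S^{[c/2]})/(\LL-1)$. Then
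\[\IE(M_\ga)=(\LL-1)\Big(\EE(\fM_\ga)-\LL^{c-1}\,\frac{x^2-\psi_2(x)}2\Big)+\LL^{c-2}\EE(\tilde S^{[c]}/G).\]

\begin{thebibliography}{BDIKP}
\bibitem[Ba]{Ba} V. Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups 6 (2001).
\bibitem[BBBJ]{BBBJ} O. Ben-Bassat, C. Brav, V. Bussi, D. Joyce, \emph{A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. 19 (2015).
\bibitem[BDIKP]{BDIKP} C. Bu, B. Davison, A. Ib\'a\~nez N\'u\~nez, T. Kinjo, T. P\u adurariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.
\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003).
\bibitem[Da]{Da} B. Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. 804 (2023).
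\bibitem[DHS]{DHS} B. Davison, L. Hennecart, S. Schlegel Mejia, \emph{BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories}, arXiv:2303.12592.
\bibitem[DM]{DM} B. Davison, S. Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. 221 (2020).
\bibitem[De]{De} P. Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.
\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[KS]{KS} M. Kashiwara, Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997).
\bibitem[Ki]{Ki} T. Kinjo, \emph{Dimensional reduction in cohomological Donaldson--Thomas theory}, Compos. Math. 158 (2022).
\bibitem[KPS]{KPS} T. Kinjo, H. Park, P. Safronov, \emph{Cohomological Hall algebras for 3-Calabi--Yau categories}, arXiv:2406.12838.
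\bibitem[LP]{LP} J. Le Potier, \emph{Syst\`emes coh\'erents et structures de niveau}, Ast\'erisque 214 (1993).
\bibitem[Li]{Li} P. Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. 142 (1995).
\bibitem[MM]{MM} J. Manschot, S. Mozgovoy, \emph{Intersection cohomology of moduli spaces of sheaves on surfaces}, Selecta Math. 24 (2018), arXiv:1612.07620.
\bibitem[MW]{MW} K. Matsuki, R. Wentworth, \emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. 8 (1997).
\bibitem[Me]{Me} S. Meinhardt, \emph{Donaldson--Thomas invariants vs.\ intersection complexes for categories of homological dimension one}, arXiv:1512.03343.
\bibitem[MR]{MR} S. Meinhardt, M. Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. 754 (2019).
\bibitem[MP]{MP} S. Mozgovoy, B. Pioline, \emph{Attractor invariants, brane tilings and crystals}, arXiv:2012.14358.
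\bibitem[NY]{NY} H. Nuer, K. Yoshioka, \emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, arXiv:1901.04848.
\bibitem[Ob]{Ob} G. Oberdieck, \emph{Towards refined curve counting on the Enriques surface II: Motivic refinements}, arXiv:2408.02616.
\bibitem[Re]{Re} M. Reineke, \emph{Quiver moduli and small desingularizations of some GIT quotients}, arXiv:1511.08316.
\end{thebibliography}

\end{document}
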